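# A state-sum proof of the genus bound for the Links–Gould polynomial

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kohli and Tahar proved that the span of the Links–Gould polynomial of a knot is at most four times its genus. We prove this directly from the $R$-matrix that defines the polynomial. When a Seifert surface is drawn with flat bands, every term of the state sum satisfies the required degree bound on its own. The degree estimates at the four corners of each band crossing add up to zero, and the cups and caps contribute the Euler characteristic.

## 1. Introduction

The Links–Gould polynomial [LG, DKL] of an oriented link $L$ is a Laurent polynomial [I]
$$LG(L;t_0,t_1)=\sum_{i,j} a_{ij}\,t_0^i\,t_1^j\in\mathbb Z[t_0^{\pm1},t_1^{\pm1}].$$
Its *span* is the difference between the largest and smallest values of $i-j$ with $a_{ij}\neq0$.

**Theorem.** *Let $L$ be the boundary of a compact oriented surface $\Sigma\subset S^3$ with no closed components. Then $a_{ij}=0$ whenever $|i-j|>1-\chi(\Sigma)$. In particular, every knot $K$ of Seifert genus $g(K)$ satisfies*
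$$\operatorname{span} LG(K;t_0,t_1)\le 4\,g(K).$$

### Previous work

The inequality for knots was conjectured by Kohli [K2] and proved by Kohli and Tahar [KT]. They colour the bands of a Seifert surface by the 16-dimensional $U_q\mathfrak{gl}(2|1)$-module $V_\alpha\otimes V_\alpha^*$. They show by an explicit change of basis that this module is independent of $\alpha$, and then track degrees through the change-of-basis matrices. López Neumann and van der Veen [LV2] extended the result to the form above, using a skein relation and the symmetry $t_0\leftrightarrow t_1$.

The simplest earlier proof that I know is due to Garoufalidis and López Neumann [GL]. It follows [LV1] and applies more generally to typical modules of type I Lie superalgebras. It also colours the bands by $V_\alpha\otimes V_\alpha^*$. It then expresses the resulting operator through the universal invariant of a bottom tangle, and uses the Hopf structure and a PBW basis to bound the degree with which any element of the quantum group acts on that module.

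Chrisman, Harper, Kohli and Tahar [CHKT] use determinant formulas to prove the bound for the canonical Seifert surface of a diagram, which need not have minimal genus. They also report a plan of Ballinger to prove the full bound with another state model.

### What is new

The statement is known; the contribution is the proof. It starts from the definition of $LG$ as a state sum and has two ingredients.

1. The order of an entry of $R^{\pm1}$ is controlled by the two labels on the left of the crossing, and its degree by the two labels on the right (Lemma 1).
2. Where two flat bands cross, the left-hand edges of the four crossings are the sides of a square, and the signs of the crossings alternate (Lemma 2).

The four estimates therefore cancel in every state. The proof needs no quantum group, tensor product module, change of basis, universal invariant, PBW theorem or skein relation. It treats knots, links and disconnected surfaces at once.

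The disc-and-band presentation is classical and is also the starting point of [KT, LV1, GL]. We also turn a diagram over, a device used in [GL] to prove the symmetry of the invariant.

## 2. The definition of $LG$

We recall the state sum of De Wit, Kauffman and Links [DKL], which is the definition adopted in [KT]. The matrices are written in the variables $t_0,t_1$ as in [K1, §1.2] and [K2, §1]. (The matrix printed in [K1] is $-R$. This makes no difference for our diagrams, which have an even number of crossings.)

Put $q=t_0^{1/2}t_1^{1/2}$, and let $Y$ be a square root of $(t_0-1)(1-t_1)$. Let $V$ have basis $e_1,\dots,e_4$, and abbreviate $e_a\otimes e_b$ to $ab$. The operator $R$ on $V\otimes V$ is block diagonal. It multiplies $11,\,22,\,33,\,44$ by $t_0,\,-1,\,-1,\,t_1$ respectively. Its other blocks, with $i\in\{2,3\}$, are
$$
\begin{pmatrix}0&t_0^{1/2}\\ t_0^{1/2}&t_0-1\end{pmatrix}\ \text{on }(1i,\,i1),
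\qquad
\begin{pmatrix}0&t_1^{1/2}\\ t_1^{1/2}&t_1-1\end{pmatrix}\ \text{on }(i4,\,4i),
$$
$$
\begin{pmatrix}0&0&0&1\\ 0&q^2-1&-q&-qY\\ 0&-q&0&Y\\ 1&-qY&Y&Y^2\end{pmatrix}\ \text{on }(14,\,23,\,32,\,41).
$$
Write $R_{ab}^{cd}$ for the coefficient of $cd$ in $R(ab)$, and set
$$(\mu_1,\mu_2,\mu_3,\mu_4)=(t_0^{-1},\,-t_1,\,-t_0^{-1},\,t_1).$$

Let $T$ be a diagram of an oriented $(1,1)$-tangle whose closure is $L$. We require that the open strand run from bottom to top and be vertical at its ends. We also require that both strands point upward at every crossing, which a planar isotopy always achieves.

Cutting both strands at every crossing divides $T$ into *edges*. A *state* labels each edge by an element of $\{1,2,3,4\}$, with the label $1$ at the two ends of $T$. The *weight* of a state is the product of the following factors.

- A crossing of sign $\varepsilon=\pm1$, with labels placed as $\begin{smallmatrix}c&&d\\&\times&\\a&&b\end{smallmatrix}$, contributes $(R^{\varepsilon})_{ab}^{cd}$. We call the edges labelled $a,c$ its *left edges*, and those labelled $b,d$ its *right edges*.
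- A local maximum traversed from left to right on an edge labelled $a$ contributes $\mu_a$.
- A local minimum traversed from left to right on an edge labelled $a$ contributes $\mu_a^{-1}$.

Extrema traversed from right to left contribute $1$. The sum of the weights of all states depends only on $L$, and is by definition $LG(L;t_0,t_1)$.

## 3. The size of the local weights

Fix a real number $q>0$, and substitute
$$t_0=qx,\qquad t_1=q/x\qquad(x>0),$$
taking positive square roots of $t_0$ and $t_1$. Then $t_0^it_1^j=q^{i+j}x^{i-j}$, so the theorem concerns the growth of $LG$ as $x\to0$ and as $x\to\infty$.

**Extrema.** Let $\operatorname{rot}(T)$ be the total number of counterclockwise turns made by the tangent vector of $T$, summed over all components. The tangent passes through the rightward direction counterclockwise at each left-to-right minimum, and clockwise at each left-to-right maximum. So $\operatorname{rot}(T)$ is the number of such minima minus the number of such maxima. Each $\mu_a$ equals $\pm q^{\pm1}x^{-1}$. Hence, in every state,
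$$\text{the product of the factors at the extrema is a constant times } x^{\operatorname{rot}(T)}. \tag{1}$$

**Crossings.** Put
$$w_1=\tfrac12,\qquad w_2=w_3=0,\qquad w_4=-\tfrac12 .$$

**Lemma 1.** *For $\varepsilon=\pm1$ and all labels $a,b,c,d$,*
$$
(R^\varepsilon)_{ab}^{cd}=O\big(x^{\varepsilon(w_a+w_c)}\big)\ \text{ as }x\to0,
\qquad
(R^\varepsilon)_{ab}^{cd}=O\big(x^{\varepsilon(w_b+w_d)}\big)\ \text{ as }x\to\infty .
$$

*Proof.* Let $\varepsilon=1$. Both $R$ and the claim are symmetric under $ab\leftrightarrow cd$. Up to this symmetry, the table lists all nonzero entries of $R$, with $i\in\{2,3\}$.

| $(ab,\,cd)$ | $R_{ab}^{cd}$ | $w_a+w_c$ | $w_b+w_d$ |
|---|---|---|---|
| $(11,11)$ | $qx$ | $1$ | $1$ |
| $(1i,i1)$ | $(qx)^{1/2}$ | $1/2$ | $1/2$ |
| $(i1,i1)$ | $qx-1$ | $0$ | $1$ |
| $(44,44)$ | $q/x$ | $-1$ | $-1$ |
| $(i4,4i)$ | $(q/x)^{1/2}$ | $-1/2$ | $-1/2$ |
| $(4i,4i)$ | $q/x-1$ | $-1$ | $0$ |
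| $(ii,ii),\ (23,23),\ (23,32),\ (14,41)$ | independent of $x$ | $0$ | $0$ |
| $(41,41)$ | $Y^2=q/x-1-q^2+qx$ | $-1$ | $1$ |
| $(23,41),\ (32,41)$ | $-qY,\ \ Y$ | $-1/2$ | $1/2$ |

In each row but the last, the exponents of $x$ lie between the two numbers on the right. The last row follows from the preceding one by taking square roots. This proves the case $\varepsilon=1$.

For $\varepsilon=-1$, let $X=\operatorname{diag}(x^{1/2},1,1,x^{-1/2})$. Put $A=X\otimes \mathrm{id}$ for the limit $x\to0$, and $A=\mathrm{id}\otimes X$ for the limit $x\to\infty$. We have just shown that $S=A^{-1}RA^{-1}$ stays bounded. Since $\det A=1$, multiplying the determinants of the blocks of $R$ gives
$$\det S=\det R=t_0t_1\cdot t_0^2\cdot t_1^2\cdot q^2=q^8,$$
which is a nonzero constant. By Cramer's rule, $S^{-1}=AR^{-1}A$ also stays bounded. This is the claim for $\varepsilon=-1$. ∎

## 4. A diagram with flat bands

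**Lemma 2.** *The link $L=\partial\Sigma$ is the closure of a $(1,1)$-tangle diagram $T$ with the following properties.*

*(a) The crossings fall into groups of four. Each group is the set of corners of a square whose sides are edges of $T$. The signs of the crossings alternate around the square, and the left edges of each corner are the two sides of the square that meet there.*

*(b) $\operatorname{rot}(T)=\chi(\Sigma)-1$.*

*Proof.* We use the usual band projection (compare [BZ, §8.B]). Since $\Sigma$ has no closed components, it consists of $k$ discs joined by $n$ bands, with $k-n=\chi(\Sigma)$. Isotope the discs to a row of disjoint rectangles in the plane, with their positive sides facing the viewer and the bands attached perpendicularly along their tops. Make the bands narrow, with cores that project in general position into the half-plane above the row.

Because $\Sigma$ is oriented, each band has a whole number of full twists. Replace each full twist by a curl, which is an isotopy. Now the bands are flat and all of $\Sigma$ shows its positive side. Thus $\Sigma$ lies to the left of its oriented boundary everywhere in the picture.

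Stretch the first rectangle until its left side lies to the left of everything else. Delete that side, and extend the lower loose end straight down and the upper loose end straight up. After rounding corners, we have a diagram $T$ with closure $L$. The planar isotopy that makes its crossings point upward changes neither (a) nor (b), so we may check both in the present picture.

(a) Crossings occur only where a band passes over a band, possibly itself. There the two pieces overlap in a small square. The signs below are for the case where the horizontal band is on top.

```
              |            ^
              v            |
     <-------(+)--- s1 ---(-)-------<
              |            |
              s2           s4
              |            |
     >-------(-)--- s3 ---(+)------->
              |            ^
              v            |
```

The two sides of a band have opposite directions, so adjacent corners have opposite signs. The square lies in the projections of both bands, so at each corner it is the quadrant to the left of both strands. When both strands point upward, this is the quadrant between the two left edges.

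(b) Before the deletion, each rectangle contributes four left quarter-turns, a total of $+1$. Each band contributes four right quarter-turns where its sides meet the rectangles, a total of $-1$. The two long sides of a band are parallel and oppositely directed, so their turning cancels. The sum is $k-n=\chi(\Sigma)$. Opening the diagram replaces two left quarter-turns by two right quarter-turns, which subtracts $1$. ∎

## 5. Proof of the theorem

Put $N=1-\chi(\Sigma)$. Take $T$ from Lemma 2 and fix a state. Consider one square, and let $u_1,\dots,u_4$ be the values of $w$ on the labels of its sides, in cyclic order. By Lemma 1 and Lemma 2(a), the product of the factors at its four corners is $O(x^e)$ as $x\to0$, where
$$\pm e=(u_1+u_2)-(u_2+u_3)+(u_3+u_4)-(u_4+u_1)=0 .$$
So the product of all the crossing factors is bounded as $x\to0$. By (1) and Lemma 2(b), the weight of the state is $O(x^{-N})$. Summing over the finitely many states gives
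$$LG(L;qx,q/x)=O(x^{-N})\qquad\text{as }x\to0. \tag{2}$$

Now turn $T$ over like a page, by a half-turn in space about a vertical line in the plane of the diagram. The new diagram $T'$ also has closure $L$. Its crossings still point upward and have the same signs, but left and right are exchanged. Thus the sides of each square are now the right edges of its corners, and $\operatorname{rot}(T')=N$. The same computation, using the second estimate of Lemma 1, gives
$$LG(L;qx,q/x)=O(x^{N})\qquad\text{as }x\to\infty. \tag{3}$$

By (2) and (3), the coefficient of $x^m$ in the Laurent polynomial $LG(L;qx,q/x)$ vanishes whenever $|m|>N$. That coefficient is $\sum_{i-j=m}a_{ij}\,q^{i+j}$. It vanishes for every $q>0$, and its exponents $i+j$ are distinct. Hence $a_{ij}=0$ whenever $|i-j|>N$.

For a knot $K$, take $\Sigma$ to be a Seifert surface of minimal genus. Then $N=2g(K)$, so every monomial of $LG(K)$ has $-2g(K)\le i-j\le 2g(K)$. Therefore $\operatorname{span}LG(K)\le4g(K)$. ∎

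**Remark.** The same argument proves Seifert's inequality for the Alexander polynomial $\Delta_K(t)$. Take $x=t^{1/2}$ and use the state sum with two labels given by
$$R=(x)\oplus\begin{pmatrix}0&1\\1&x-x^{-1}\end{pmatrix}\oplus(-x^{-1}),\qquad \mu=(x^{-1},-x^{-1}).$$
Then (1) holds, and so does Lemma 1 with $w=(\tfrac12,-\tfrac12)$. Hence the exponents of $t$ in the Conway-normalized $\Delta_K(t)$ lie in $[-g(K),g(K)]$.
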